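# A short proof of the classification of SL(2,ℂ)-contravariant Minkowski valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abardia proved that every continuous, translation invariant, SL(2,ℂ)-contravariant Minkowski valuation on ℂ² is the sum of a complex difference body and a complex projection body. We give a short proof that does not use the earlier classifications in higher dimensions. The even degrees vanish because a shear invariant valuation on ℂ×ℝ is polynomial under dilations of the first factor. Each odd degree is determined by one limit and one test simplex.

## 1. Introduction

Let $W$ be a two-dimensional complex vector space and $W^*$ its real dual. Fix a basis $e_1,e_2$. It identifies $W$ with $\mathbb C^2=\mathbb R^4$, normalizes volume, and defines $\det(x,u)=x_1u_2-x_2u_1$.

We write $\mathcal K(X)$ for the space of nonempty compact convex subsets of a vector space $X$, with the Hausdorff topology. Support functions, mixed volumes and surface area measures are denoted by $h(K,\cdot)$, $V$ and $S(K,\cdot)$.

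A map $Z:\mathcal K(W)\to\mathcal K(W^*)$ is a *Minkowski valuation* if
$$Z(K\cup L)+Z(K\cap L)=ZK+ZL$$
whenever $K\cup L$ is convex. It is *$\mathrm{SL}(2,\mathbb C)$-contravariant* if $Z(gK)=g^{-*}ZK$ for all $g\in \mathrm{SL}(2,\mathbb C)$. For $M,N\in\mathcal K(\mathbb C)$ define
$$h(\tilde{\mathrm D}_MK,u)=\int_{S^1}h(\det(K,u),\alpha)\,dS(M,\alpha),\qquad h(\Pi_NK,u)=V(K,K,K,Nu),$$
where $u\in W$, $\det(K,u)=\{\det(x,u):x\in K\}$ and $Nu=\{cu:c\in N\}$.

**Theorem (Abardia [2]).** *A map $Z:\mathcal K(W)\to\mathcal K(W^*)$ is a continuous, translation invariant, $\mathrm{SL}(2,\mathbb C)$-contravariant Minkowski valuation if and only if there are $M,N\in\mathcal K(\mathbb C)$ such that*
$$ZK=\tilde{\mathrm D}_MK+\Pi_NK\qquad\text{for all }K\in\mathcal K(W).$$
*The bodies $M$ and $N$ are unique up to translations.*

The covariant classification is equivalent, through the equivariant isomorphism $x\mapsto\operatorname{Re}\det(x,\cdot)$ from $W$ to $W^*$.

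### Previous work

Ludwig [5, 6] characterized the projection body and the difference body under the real special linear group. In complex dimension at least three, the contravariant case is due to Abardia and Bernig [3], and the covariant case to Abardia [1].

To my knowledge, the only proof of the theorem above is that of [2]. It splits $h(ZK,u)$ into homogeneous parts and treats them as follows.

- For degree one it refers to the proof in [1]. That proof uses Goodey–Weil distributions, Schneider's description of planar Minkowski endomorphisms, a construction of bodies with prescribed curvatures, and Minkowski's existence theorem.
- For degree three it refers to the proof in [3]. That proof analyzes functions that are invariant up to linear terms, and then uses weak approximation and Minkowski's existence theorem.
- Degree two is the main work of [2]. This part is shown to vanish on planar bodies, hence to be odd, and hence to have an integral representation in each hyperplane. Surface area measures of sheared tetrahedra then give functional equations that force the integrand to be linear.

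### What is new

The theorem is Abardia's, and the contribution of this note is the proof.

1. The lemma of Section 3 handles all even degrees at once. It replaces the planar case, the parity argument, the representation in hyperplanes and the functional equations of [2].
2. The odd degrees are proved directly, with none of the machinery listed above. One limit produces a function on $\mathbb C$. Testing on a triangle or a coordinate simplex shows that it is a support function.

Apart from basic convexity, we use only three classical theorems on real valued valuations. All three are also background results in [2].

Some ideas are retained from earlier work. The reduction to hyperplanes and the use of subadditivity on large dilates come from Schneider and Schuster [11] and from [2]. Abardia and Bernig [3] compare a fractional scaling exponent with a polynomial, for valuations of degree $k$ on $k$-dimensional bodies. The limit used in degree one appears in [1]. The convex hulls in Section 3 are the familiar Cayley polytopes. No result of [1, 2, 3, 11] is assumed.

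## 2. Background

Let $\operatorname{Val}(X)$ be the space of continuous, translation invariant, real valued valuations on $\mathcal K(X)$. A valuation $\phi$ has *degree* $k$ if $\phi(\lambda K)=\lambda^k\phi(K)$ for $\lambda>0$. We use the following theorems for $n\ge2$.

**(A)** (McMullen [7]) Every $\phi\in\operatorname{Val}(\mathbb R^n)$ is uniquely a sum $\phi_0+\dots+\phi_n$, where $\phi_k\in\operatorname{Val}(\mathbb R^n)$ has degree $k$.

**(B)** (McMullen [8]) If $\phi\in\operatorname{Val}(\mathbb R^n)$ has degree $n-1$, then $\phi(K)=\int\varphi\,dS(K,\cdot)$ for a continuous, positively 1-homogeneous function $\varphi:\mathbb R^n\to\mathbb R$. This function is unique up to adding a linear function.

**(C)** (Klain [4], Schneider [9]) If $\phi\in\operatorname{Val}(\mathbb R^n)$ vanishes on all bodies of dimension less than $n$, then $\phi$ is the sum of a multiple of volume and a valuation of degree $n-1$.

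For the basic properties of support functions, mixed volumes and surface area measures, see [10]. In particular,
$$\int h(L,\cdot)\,dS(K,\cdot)=nV(K,\dots,K,L).$$

A *facet vector* of a polytope $P$ is the outer unit normal of a facet multiplied by the area of that facet. An $(n-1)$-dimensional polytope has two opposite facet vectors. For $\varphi$ as in (B), the integral $\int\varphi\,dS(P,\cdot)$ is the sum of the values of $\varphi$ at the facet vectors.

Finally, if $K,L$ and $K\cup L$ are convex bodies and $\ell$ is a linear map, then
$$\ell(K\cup L)=\ell K\cup\ell L,\qquad \ell(K\cap L)=\ell K\cap \ell L. \tag{1}$$
The second identity holds because every segment from a point of $K$ to a point of $L$ meets $K\cap L$.

## 3. Shear invariant valuations

For $s>0$ and $c\in\mathbb C$, define linear maps of $\mathbb C^2$ by
$$d_s(z,w)=(sz,w),\qquad \sigma_c(z,w)=(z+cw,w).$$
Both preserve the real hyperplane $E=\mathbb C\times\mathbb R$. We call the second coordinate on $E$ the *height*.

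**Lemma.** *Let $\phi\in\operatorname{Val}(E)$ be invariant under all the shears $\sigma_c$. Then $s\mapsto\phi(d_sP)$ is a polynomial for every polytope $P\subset E$. Consequently, if there is $p\notin\mathbb Z$ such that $\phi(d_sK)=s^p\phi(K)$ for all $K$ and $s$, then $\phi=0$.*

*Proof.* Fix heights $a<b$. For $A,B\in\mathcal K(\mathbb C)$ put
$$C(A,B)=\operatorname{conv}\big((A\times\{a\})\cup(B\times\{b\})\big).$$
Its slice at height $(1-\tau)a+\tau b$ is $(1-\tau)A+\tau B$, a linear image of $A\times B$. Applying (1) to each slice shows that $\phi(C(A,B))$ is a valuation in each of $A$ and $B$. It is clearly continuous. It is also translation invariant in each argument, because translating $A$ or $B$ changes $C(A,B)$ by a shear and a translation.

By (A), $\phi(C(sA,tB))$ is a polynomial of degree at most two in each of $s,t>0$ separately. Interpolation at $t=1,2,3$ shows that it is a polynomial in $(s,t)$. Hence
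$$\phi(d_sC(A,B))=\phi(C(sA,sB))$$
is a polynomial in $s$. If a polytope $Q$ lies at a single height, then $d_sQ$ is a translate of $sQ$, so $\phi(d_sQ)$ is also a polynomial by (A).

Now let $P$ be any other polytope, and cut it at the heights of its vertices. This gives pieces $P_1,\dots,P_r$, with consecutive pieces meeting in slices $Q_1,\dots,Q_{r-1}$. All vertices of $P_j$ lie at two heights, so $P_j$ has the form $C(A,B)$. Therefore
$$\phi(d_sP)=\sum_{j=1}^r\phi(d_sP_j)-\sum_{j=1}^{r-1}\phi(d_sQ_j)$$
is a polynomial.

If $p\notin\mathbb Z$, then $s^p\phi(P)$ is a polynomial only when $\phi(P)=0$. The last assertion follows because polytopes are dense. ∎

## 4. Proof of the theorem

Support functions are exactly the sublinear functions, and their pointwise convergence is equivalent to Hausdorff convergence. Thus $f(K,u)=h(ZK,u)$ identifies the maps to be classified with the functions $f:\mathcal K(W)\times W\to\mathbb R$ satisfying:

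- (i) $f(K,\cdot)$ is sublinear for each $K$;
- (ii) $f(\cdot,u)\in\operatorname{Val}(W)$ for each $u$;
- (iii) $f(gK,gu)=f(K,u)$ for all $g\in\mathrm{SL}(2,\mathbb C)$.

Let $f$ be such a function. By (A),
$$f(\lambda K,u)=\sum_{k=0}^4\lambda^kf_k(K,u)\qquad(\lambda>0),$$
where $f_k(\cdot,u)\in\operatorname{Val}(W)$ has degree $k$. Comparing coefficients shows that each $f_k$ satisfies (iii) and is positively 1-homogeneous in $u$. In particular, $f_k(K,0)=0$.

Since $s^{-1/2}d_s\in\mathrm{SL}(2,\mathbb C)$, we have $f_k(d_sK,d_su)=s^{(k+1)/2}f_k(K,u)$. Hence
$$f_k(d_sK,u)=\begin{cases}s^{(k-1)/2}f_k(K,u),&u\in\mathbb Ce_1,\\[2pt] s^{(k+1)/2}f_k(K,u),&u\in\mathbb Ce_2.\end{cases} \tag{2}$$

### Step 1. The even degrees vanish

Let $k$ be even, so that neither exponent in (2) is an integer. We first show that $f_k(K,\cdot)=0$ for all $K\in\mathcal K(E)$.

Let $v\in\mathbb Ce_1$. The shears belong to $\mathrm{SL}(2,\mathbb C)$ and fix $v$, so $f_k(\cdot,v)$ is shear invariant. The lemma and (2) give $f_k(K,v)=0$.

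We also have $f_3(K,v)=0$. Indeed, by (B) the restriction of $f_3(\cdot,v)$ to $\mathcal K(E)$ is a multiple of three-dimensional volume. So $d_s$ multiplies it by $s^2$, while (2) gives the factor $s$.

Thus $f(\lambda K,\pm v)=\lambda f_1(K,\pm v)$. For any $u\in W$, subadditivity now gives
$$-\lambda f_1(K,-v)\le f(\lambda K,u+v)-f(\lambda K,u)\le\lambda f_1(K,v)\qquad(\lambda>0).$$
The middle expression is a polynomial in $\lambda$, and these bounds force it to be a constant multiple of $\lambda$. Hence
$$f_k(K,u+v)=f_k(K,u)\qquad(K\in\mathcal K(E),\ u\in W,\ v\in\mathbb Ce_1). \tag{3}$$

Next let $u\in\mathbb Ce_2$. Since $\sigma_c^{-1}u-u\in\mathbb Ce_1$, (iii) and (3) give
$$f_k(\sigma_cK,u)=f_k(K,\sigma_c^{-1}u)=f_k(K,u).$$
The lemma and (2) apply again, and give $f_k(K,u)=0$. By (3), $f_k(K,\cdot)$ vanishes on all of $W$.

The group $\mathrm{SU}(2)$ is transitive on the unit sphere, and hence on real hyperplanes through the origin. So $f_k$ vanishes on all bodies of dimension less than four. By (C), $f_0=f_2=0$, and $f_4(\cdot,e_1)$ is a multiple of volume. This multiple is zero, because $d_s$ multiplies volume by $s^2$, while (2) gives $s^{3/2}$. As $\mathrm{SL}(2,\mathbb C)$ is transitive on $W\setminus\{0\}$, we get $f_4=0$.

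We have proved that $f(\lambda K,u)=\lambda f_1(K,u)+\lambda^3f_3(K,u)$. Divide by $\lambda$ and let $\lambda\to0$, or divide by $\lambda^3$ and let $\lambda\to\infty$. Subadditivity passes to the limit, so for all $K\in\mathcal K(W)$,
$$f_j(K,e_1+e_2)\le f_j(K,e_1)+f_j(K,e_2)\qquad(j=1,3). \tag{4}$$

### Step 2. Degree one

By (2), $f_1(K,e_1)=f_1(d_sK,e_1)$. As $s\to0$, the body $d_sK$ tends to the projection of $K$ onto $\mathbb Ce_2$, which is $\{0\}\times(-\det(K,e_1))$. Put
$$\mu(L)=f_1(\{0\}\times(-L),e_1)\qquad(L\in\mathcal K(\mathbb C)).$$
By continuity,
$$f_1(K,u)=\mu(\det(K,u)) \tag{5}$$
holds for $u=e_1$. Both sides satisfy (iii) and vanish at $u=0$, so (5) holds for all $u$. Since $\mu\in\operatorname{Val}(\mathbb C)$ has degree one, (B) gives $\mu(L)=\int\chi\,dS(L,\cdot)$, with $\chi$ continuous and positively 1-homogeneous.

We show that $\chi$ is subadditive. Let $a,b\in\mathbb C$ with $\operatorname{Im}(\bar ab)>0$, and take the triangle
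$$T=\operatorname{conv}\{0,(ia,0),(0,ib)\}.$$
The segment $\det(T,e_1)=[0,-ib]$ has facet vectors $\pm b$. The segment $\det(T,e_2)=[0,ia]$ has facet vectors $\pm a$. The triangle $\det(T,e_1+e_2)$ has vertices $0,-ib,ia$ in counterclockwise order, so its facet vectors are $-b$, $a+b$ and $-a$. Thus (4) reads
$$\chi(-b)+\chi(a+b)+\chi(-a)\le\chi(b)+\chi(-b)+\chi(a)+\chi(-a).$$
This says that $\chi(a+b)\le\chi(a)+\chi(b)$. By symmetry and continuity, the inequality holds for all $a,b$.

Hence $\chi=h(M,\cdot)$ for some $M\in\mathcal K(\mathbb C)$, and
$$\mu(L)=2V(L,M)=\int h(L,\cdot)\,dS(M,\cdot).$$
By (5), $f_1(K,u)=h(\tilde{\mathrm D}_MK,u)$.

### Step 3. Degree three

By (B), write $f_3(K,e_1)=\frac14\int\varphi\,dS(K,\cdot)$. Facet vectors transform by the real cofactor matrix. For $d_s$ this is the map $(\xi_1,\xi_2)\mapsto(s\xi_1,s^2\xi_2)$ of $\mathbb C^2$. So for a four-dimensional polytope $P$, (2) gives
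$$f_3(P,e_1)=s^{-1}f_3(d_sP,e_1)=\frac14\sum_\xi\varphi(\xi_1,s\xi_2),$$
where $\xi$ runs over the facet vectors of $P$.

Put $\psi(z)=\varphi(z,0)$ and $(\xi|u)=\xi_1\bar u_1+\xi_2\bar u_2$. Letting $s\to0$, and then approximating $K$ by polytopes, we obtain
$$f_3(K,u)=\frac14\int\psi\big((\xi|u)\big)\,dS(K,\xi) \tag{6}$$
for $u=e_1$. Both sides are positively 1-homogeneous in $u$ and invariant under the simultaneous action of $\mathrm{SU}(2)$ on $K$ and $u$. So (6) holds for all $u$.

We show that $\psi$ is subadditive. Put
$$\delta(\xi)=\psi(\xi_1)+\psi(\xi_2)-\psi(\xi_1+\xi_2).$$
By (4) and (6), the sum of $\delta$ over the facet vectors of any polytope is nonnegative. Let $\eta\in\mathbb C^2=\mathbb R^4$ have four nonzero real coordinates. Take the simplex cut from the closed orthant containing $\eta$ by the inequality $\operatorname{Re}(x|\eta)\le1$. Four of its facet vectors lie on the real coordinate axes, where $\delta$ vanishes. The fifth is a positive multiple of $\eta$. Hence $\delta(\eta)\ge0$, and by continuity $\delta\ge0$ everywhere.

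Thus $\psi=h(N,\cdot)$ for some $N\in\mathcal K(\mathbb C)$. Since
$$h(Nu,\xi)=\max_{c\in N}\operatorname{Re}\big(\bar c\,(\xi|u)\big)=\psi\big((\xi|u)\big),$$
formula (6) says that $f_3(K,u)=V(K,K,K,Nu)$. This proves that $Z=\tilde{\mathrm D}_M+\Pi_N$.

### Step 4. The converse and uniqueness

Let $M,N\in\mathcal K(\mathbb C)$. We check (i)–(iii) for the functions $2V(\det(K,u),M)$ and $V(K,K,K,Nu)$, which define $\tilde{\mathrm D}_M$ and $\Pi_N$. Their sum then has the same properties.

Property (i) follows from the monotonicity and Minkowski linearity of mixed volumes, together with the inclusions
$$\det(K,u+v)\subset\det(K,u)+\det(K,v),\qquad N(u+v)\subset Nu+Nv.$$
Property (ii) follows from (1) and the fact that $K\mapsto V(K,\dots,K,L)$ is a continuous, translation invariant valuation. Property (iii) holds because each $g\in\mathrm{SL}(2,\mathbb C)$ preserves $\det$ and volume, and satisfies $g(Nu)=N(gu)$.

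Finally, $\tilde{\mathrm D}_M$ has degree one and $\Pi_N$ has degree three, so their sum determines each of them. It therefore determines
$$h\big(\tilde{\mathrm D}_M(L\times\{0\}),e_2\big)=\int h(M,\cdot)\,dS(L,\cdot)\quad\text{and}\quad h(\Pi_NK,e_1)=\frac14\int h(N,\xi_1)\,dS(K,\xi)$$
for all $L\in\mathcal K(\mathbb C)$ and $K\in\mathcal K(W)$. By the uniqueness in (B), $h(M,\cdot)$ and $h(N,\cdot)$ are determined up to linear functions. That is, $M$ and $N$ are unique up to translations. ∎
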